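\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\let\frak=\mathfrak
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\P{\mathbf P}
\def\G{\mathbb G}
\def\B{\mathbf B}
\def\KH{K\mskip -1mu H}
\def\LK{L\mskip -1mu K}
\def\GL{\mathrm{GL}}
\def\Fl{\mathrm{Fl}}
\def\Perf{\mathrm{Perf}}
\def\QCoh{\mathrm{QCoh}}
\def\Stk{\mathrm{Stk}}
\def\Tor{\mathrm{Tor}}
\def\Tame{\mathrm{tqStk}}
\def\op{\mathrm{op}}
\def\minus{\smallsetminus}
\def\on{\textnormal{ on }}
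\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Cdh descent in equivariant homotopy $K$-theory via transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoyois's cdh descent theorem for the homotopy $K$-theory of tame quotient stacks. For quotients by split tori, we deduce descent for abstract blowups from Zariski descent, nil-invariance, and the fact that pullback to a derived blowup has a retraction. The general case follows by right Kan extension. The proof uses neither motivic homotopy theory, nor Milnor excision, nor the blowup formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an algebraic stack $\frak X$, write $K^B(\frak X)$ for the nonconnective $K$-theory of perfect complexes on $\frak X$ and $K(\frak X)$ for its connective cover. Let
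\[
\LK(\frak X)=\lvert K^B(\Delta^\bullet\times\frak X)\rvert,
\]
where $\Delta^\bullet$ is the cosimplicial scheme of algebraic simplices. On schemes, $\LK$ is Weibel's homotopy $K$-theory \cite{Weibel}, and it is a cdh sheaf by theorems of Haesemeyer \cite{Haesemeyer} and Cisinski \cite{Cisinski}. Hoyois \cite{Hoyois20} constructed a version of homotopy $K$-theory for quotients by linearly reductive groups and proved that it is again a cdh sheaf. Our purpose is to give a simpler proof of his theorem.

We recall the setting. Fix a quasi-compact separated scheme $B$. By a \emph{stack} we mean an algebraic stack of finite presentation over $B$. A morphism $\frak Y\to\frak X$ is \emph{quasi-projective} (resp.\ \emph{projective}) if it factors through a quasi-compact (resp.\ closed) immersion into $\Proj(\Sym\scr E)$, with $\scr E$ a finitely generated quasi-coherent module on $\frak X$. The prefix ``N-'' means that the condition holds Nisnevich-locally on $B$. A stack has the \emph{resolution property} if each such $\scr E$ is a quotient of a locally free module of finite rank. The $2$-category $\Tame_B$ consists of the stacks with the resolution property that are N-quasi-projective over $\B G$, for some affine group scheme $G$ that is tame in the sense of \cite[\S2.7]{Hoyois17}. We only use that such a $G$ is flat, finitely presented, and linearly reductive.

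\begin{theorem}[{\cite[Theorem 1.3]{Hoyois20}}]\label{thm:main}
There is a cdh sheaf of $E_\infty$-ring spectra $\KH$ on $\Tame_B$, together with an $E_\infty$-map $K\to\KH$, such that the following hold for all $\frak X\in\Tame_B$.
\begin{enumerate}
\item $K(\frak X)\to\KH(\frak X)$ is an equivalence when $\frak X$ is regular.
\item Every fpqc torsor $\frak Y\to\frak X$ under a vector bundle induces an equivalence $\KH(\frak X)\simeq\KH(\frak Y)$.
\item If $V$ is a vector bundle over $\frak X$, the $\KH(\frak X)$-module $\KH(V\on\frak X)=\fib(\KH(V)\to\KH(V\minus\frak X))$ is canonically equivalent to $\KH(\frak X)$.
\item $\KH(\frak X)\simeq\LK(\frak X)$ when $\frak X$ is N-quasi-projective over $\B G$ and the tame group $G$ is an extension of a finite group scheme by a Nisnevich-locally diagonalizable one.
\end{enumerate}
\end{theorem}

By Voevodsky's criterion \cite[Theorem 3.2.5]{AHW}, the sheaf property amounts to saying that $\KH(\emptyset)=0$ and that $\KH$ takes a cartesian square
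\begin{equation}\label{eqn:square}
\begin{tikzcd}
\frak W \ar[r,hook] \ar[d] & \frak Y \ar[d,"p"] \\
\frak Z \ar[r,hook,"i"'] & \frak X
\end{tikzcd}
\end{equation}
to a cartesian square in the following two cases. In a \emph{Nisnevich square}, $i$ is an open immersion, and $p$ is representable, separated, \'etale, and an isomorphism over a closed complement of $\frak Z$. In an \emph{abstract blowup square}, $i$ is a closed immersion, and $p$ is N-projective and an isomorphism over $\frak X\minus\frak Z$.

There are two known approaches to results of this kind. Following Cisinski, Hoyois represents $\KH$ by a motivic spectrum, shows with equivariant Grassmannians that this spectrum is stable under base change, and applies the proper base change theorem of \cite{Hoyois17}; see \cite{HK,KhanRavi} for extensions. The second approach goes back to Kerz, Strunk, and Tamme \cite{KST} and takes its simplest form in the work of Land and Tamme \cite[Theorem A.2]{LT} and of Khan \cite[Theorem 5.6]{Khan20}. Besides nil-invariance, it has two inputs: the semi-orthogonal decomposition of a derived blowup, and descent for closed covers, which is obtained from Milnor excision or from the Morel--Voevodsky localization theorem. It was carried out for stacks with nice stabilizers in \cite{BKRS,ES}. For general reductive groups, the nil-invariance of $\LK$ is itself a substantial theorem, proved by Levy and Sosnilo with their theory of $c$-structures \cite[\S6]{LS}.

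Our proof is closest to Khan's, and it rests on two observations. The first is that both of the above inputs can be dropped. Of the derived blowup $q\colon\frak X'\to\frak X$ we use only that $q_*q^*\simeq\mathrm{id}$. This makes the obstruction to descent over $\frak X$ a retract of the obstruction over $\frak X'$, so we are free to blow up. A blowup turns a closed cover into an open cover, and it reduces an arbitrary abstract blowup to closed covers. The second observation is that it suffices to treat quotients by split tori, where homotopy invariance and nil-invariance are elementary statements about graded rings. We \emph{define} $\KH$ by right Kan extension from these stacks. Descent and properties (2) and (3) then pass to the limit, while (1) and (4) follow from the same retraction argument applied to a flag bundle.

Several ingredients are borrowed. The derived blowup that we use is that of \cite{KST}. Separating two closed subschemes by blowing up their intersection is classical \cite[Exercise II.7.12]{Hartshorne}. Reduction to a maximal torus by a transfer along the flag variety goes back to Atiyah \cite{Atiyah}, and it appears as a descent statement in \cite{MNN}. Our definition of $\KH$ resembles the lisse extension of \cite{KhanRavi}, with torus quotients in place of algebraic spaces.

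\begin{remark}
Tameness is used only for (4). We construct $\KH$ on all stacks and prove descent, (2), and (3) in that generality. Property (1) is proved for every regular stack with affine stabilizers and the resolution property, which includes quotients by $\GL_n$ in any characteristic.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is an existence statement, and our construction of $\KH$ differs from Hoyois's. The two agree on the stacks in (1) and (4). They agree everywhere if $B$ is essentially of finite type over a field of characteristic zero, since the theorem then identifies $\KH$ with the cdh sheafification of $K$ \cite[Corollary 1.4]{Hoyois20}. We do not compare them further, nor do we treat the complements in \cite{Hoyois20} on motivic spectra and on proper morphisms equivariant for a finite group.
\end{remark}

\subsection*{Outline}
In \S\ref{sec:toral}, we collect the properties of $\LK$ on torus quotients; this is the only section in which derived stacks appear. In \S\ref{sec:criterion}, we show that these properties imply descent for abstract blowups. In \S\ref{sec:KH}, we define $\KH$ and prove Theorem~\ref{thm:main}.

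\subsection*{Notation and terminology}
We write $\Stk_B$ for the (essentially small) $2$-category of stacks. Since all stacks are finitely presented, open substacks are quasi-compact and closed substacks have finitely generated ideals. A \emph{derived stack} is a derived algebraic stack whose classical truncation lies in $\Stk_B$. Fiber products are classical unless written $\times^{\mathrm R}$. For a vector bundle $V$, we denote by $\P(V)$ the bundle of lines in $V$. A presheaf is \emph{homotopy invariant} if it inverts all torsors under vector bundles.

Nonconnective $K$-theory is lax symmetric monoidal \cite{BGT14}, and geometric realizations of $E_\infty$-rings are computed in spectra. Hence $K\to K^B\to\LK$ are maps of presheaves of $E_\infty$-rings. On $\Tame_B$, our $K^B$ agrees with the Bass construction used in \cite{Hoyois20}; see \cite[\S3]{KrishnaRavi} and \cite[\S4]{HK}.

\section{Naive homotopy $K$-theory of toral stacks}
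\label{sec:toral}

\begin{definition}
A morphism of (derived) stacks $\frak Y\to\frak X$ is \emph{toral} if it lifts to a quasi-affine morphism $\frak Y\to\frak X\times\B\G_m^n$ for some $n\geq 0$. A (derived) stack is \emph{toral} if it admits a quasi-affine morphism to $\B\G_{m,\Z}^n$ for some $n\geq 0$. We denote by $\Tor_B\subset\Stk_B$ the full subcategory of classical toral stacks.
\end{definition}

Toral morphisms are stable under composition and base change, and the source of a toral morphism with toral target is toral. Quasi-affine morphisms are toral. So are quasi-projective morphisms, because $\Proj(\Sym\scr E)$ is the quotient of $\Spec(\Sym\scr E)\minus 0$ by $\G_m$. In particular, vector bundle torsors are toral, and so are the sides of a Nisnevich square (by Zariski's main theorem) and of an abstract blowup square with $p$ projective.

Concretely, a derived toral stack $\frak X$ is a quasi-compact open in $[\Spec A/\G_m^n]$, for some $\Z^n$-graded derived ring $A$. We use three standard consequences of this description.
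\begin{itemize}
\item Every quasi-compact open of $\frak X$ is a finite union of \emph{charts} $[\Spec A[1/f]/\G_m^n]$, with $f\in\pi_0A$ homogeneous. The intersection of two charts is a chart.
\item The line bundles $\scr O(m)$, $m\in\Z^n$, are compact generators of the stable $\infty$-category $\QCoh(\frak X)$.
\item If $\frak X$ is classical, every quasi-coherent module is a quotient of a sum of such line bundles. In particular, every closed substack is the zero locus of a section of a vector bundle.
\end{itemize}

The next lemma is due to Weibel for discrete rings \cite{Weibel} and to Land and Tamme in general \cite[\S3]{LT}. We recall the proof to make clear that it involves no excision. For a dg ring $R$, we write $\LK(R)=\lvert K^B(R[\Delta^\bullet])\rvert$.

\begin{lemma}\label{lem:nil}
Let $R\to R'$ be a map of connective associative dg rings that is surjective on $\pi_0$ with nilpotent kernel. Then $\LK(R)\to\LK(R')$ is an equivalence.
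\end{lemma}

\begin{proof}
Such a map is an isomorphism on $K_i$ for $i\leq 0$, and we have $\Omega^\infty\tau_{\geq 1}K(R)\simeq B\GL(R)^+$ (see \cite[\S9]{BGT13}). The same applies to $R[\Delta^k]\to R'[\Delta^k]$, so we need only consider $\tau_{\geq 1}K$. A homology isomorphism of connected infinite loop spaces is an equivalence. It therefore suffices to show that $\lvert B\GL_r(R[\Delta^\bullet])\rvert\to\lvert B\GL_r(R'[\Delta^\bullet])\rvert$ is an equivalence for all $r$.

Let $J=\fib(R\to R')$, which is connective. By nilpotence, $\GL_r(R[\Delta^k])\to\GL_r(R'[\Delta^k])$ is surjective on $\pi_0$, and its fiber $\Gamma_k$ is the space $1+\Omega^\infty M_r(J[\Delta^k])$. The fiber of the map in question is thus $B\lvert\Gamma_\bullet\rvert$. Since $0$ and $1$ are homotopic in the simplicial ring $\Z[\Delta^\bullet]$, we have $\lvert J[\Delta^\bullet]\rvert\simeq J\otimes_\Z\lvert\Z[\Delta^\bullet]\rvert=0$. Hence $\lvert\Gamma_\bullet\rvert$ is contractible.
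\end{proof}

\begin{proposition}\label{prop:toral}
On derived toral stacks, the presheaf $\LK$
\begin{enumerate}
\item takes Nisnevich squares to cartesian squares;
\item is homotopy invariant;
\item inverts surjective closed immersions, and in particular the inclusion of the classical truncation.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use Thomason's localization and excision theorems \cite{TT}, in the following form (see \cite[\S\S3--4]{HK} and \cite[\S2]{Khan22}). Suppose that $\QCoh(\frak X)$ is compactly generated, that $\scr O_\frak X$ is compact, and that $Z\subset\lvert\frak X\rvert$ is the support of a perfect complex. Then the fiber of $K^B(\frak X)\to K^B(\frak X\minus Z)$ is the $K^B$-theory of the category of perfect complexes supported on $Z$, and this category does not change when $\frak X$ is replaced by an \'etale neighborhood of $Z$. If $\frak X$ is toral, the complement of any quasi-compact open is the support of the Koszul complex of finitely many homogeneous functions. So (1) holds for $K^B$, and hence for $\LK$.

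By (1), it suffices to prove (2) and (3) over a chart $\frak X=[\Spec A/\G_m^n]$.

(2) Taking the degree $0$ part of a graded module is exact, so a vector bundle torsor over $\frak X$ has a section. It is then a vector bundle, and scalar multiplication is an $\A^1$-homotopy from the identity to the zero map. We conclude since $\LK$ is $\A^1$-invariant.

(3) Let $\frak X'=[\Spec A'/\G_m^n]\to\frak X$ be a surjective closed immersion. The kernel of $\pi_0A\to\pi_0A'$ is a finitely generated nil ideal, hence nilpotent. For a finite subset $M\subset\Z^n$, let $A_M$ be the endomorphism dg ring of $\bigoplus_{m\in M}\scr O(m)$. This is the ring of $M\times M$ matrices with $(m,m')$ entry in $A_{m-m'}$, so $A_M\to A'_M$ satisfies the assumptions of Lemma~\ref{lem:nil}. As the $\scr O(m)$ are compact generators, $\Perf(\frak X)$ is the filtered union of the subcategories $\Perf(A_M)$. This description is natural in $A$, and $A[\Delta^k]_M=A_M[\Delta^k]$. Therefore
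\[
\LK(\frak X)\simeq\colim_M\LK(A_M)\simeq\colim_M\LK(A'_M)\simeq\LK(\frak X').\qedhere
\]
\end{proof}

We now come to transfers. The stacks in the following lemma need not be toral.

\begin{lemma}\label{lem:transfer}
Let $q\colon\frak X'\to\frak X$ be a projective local complete intersection morphism of stacks such that $\scr O_\frak X\to\mathrm Rq_*\scr O_{\frak X'}$ is an equivalence. Then the map
\[
q^*\colon\LK(\frak S)\to\LK(\frak S\times^{\mathrm R}_\frak X\frak X')
\]
admits a retraction that is natural in the $\frak X$-stack $\frak S$.
\end{lemma}

\begin{proof}
Let $q_\frak S$ be the derived base change of $q$ to $\frak S$. Since $q_\frak S$ is proper and quasi-smooth, the derived pushforward $q_{\frak S*}$ preserves perfect complexes, commutes with base change, and satisfies the projection formula \cite[Theorem 6.1.3.2, Corollary 3.4.2.2, Remark 3.4.2.6]{SAG}. By base change, the right adjoints $q_{\frak S*}\colon\Perf(\frak S\times^{\mathrm R}_\frak X\frak X')\to\Perf(\frak S)$ and the units $\mathrm{id}\to q_{\frak S*}q_\frak S^*$ are natural in $\frak S$ (apply the dual of \cite[Proposition 7.3.2.6]{HA}). The units are equivalences by the projection formula and the assumption on $q$. Now evaluate on $\Delta^\bullet\times\frak S$, apply $K^B$, and take the geometric realization.
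\end{proof}

Let $V$ be a vector bundle of positive rank over a stack $\frak X$ and let $s$ be a section of $V$. Define the classical closed substack
\[
\frak X_s=\{(x,\ell)\mid s(x)\in\ell\}\subset\P(V).
\]
Its fiber over $x$ is the single line spanned by $s(x)$ if $s(x)\neq 0$, and it is all of $\P(V_x)$ otherwise.

\begin{corollary}\label{cor:retract}
The map $\LK(\frak S)\to\LK(\frak S\times_\frak X\frak X_s)$ admits a retraction that is natural in $\frak S\in(\Tor_B)_{/\frak X}$.
\end{corollary}

\begin{proof}
Let $\tilde V$ be the total space of $\scr O(-1)$ on $\P(V)$ and let $q\colon\tilde V\to V$ be the blowup of the zero section. The morphism $q$ is projective, and it is a local complete intersection because both sides are smooth over $\frak X$. The pushforward of $\scr O_V\to\mathrm Rq_*\scr O_{\tilde V}$ along the affine morphism $V\to\frak X$ is the equivalence
\[
\bigoplus_{d\geq 0}\Sym^d(V^\vee)\simeq\bigoplus_{d\geq 0}\mathrm R\pi_*\scr O(d),
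\]
where $\pi\colon\P(V)\to\frak X$ is the projection. Thus Lemma~\ref{lem:transfer} applies to $q$. Viewing $\frak S$ as a $V$-stack via $s$, we get a natural retraction of $\LK(\frak S)\to\LK(\frak S\times^{\mathrm R}_V\tilde V)$. The derived stack $\frak S\times^{\mathrm R}_V\tilde V$ is closed in $\frak S\times_\frak X\P(V)$, hence toral, and its classical truncation is $\frak S\times_\frak X\frak X_s$. We conclude by Proposition~\ref{prop:toral}(3).
\end{proof}

\section{A criterion for cdh descent}
\label{sec:criterion}

From now on all stacks are classical. A \emph{closed cover} of $\frak X$ is a pair of closed substacks whose union contains every point of $\frak X$. The auxiliary vector bundles chosen below are always taken to have positive rank.

\begin{theorem}\label{thm:criterion}
Let $E$ be a presheaf of spectra on $\Tor_B$. Suppose that:
\begin{enumerate}
\item[(a)] $E$ has the Mayer--Vietoris property for covers by two open substacks;
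\item[(b)] $E$ inverts surjective closed immersions;
\item[(c)] for every $\frak X\in\Tor_B$ and every section $s$ of a vector bundle of positive rank over $\frak X$, the map $E(-)\to E(-\times_\frak X\frak X_s)$ of presheaves on $(\Tor_B)_{/\frak X}$ admits a retraction.
\end{enumerate}
Then $E$ takes every abstract blowup square~\eqref{eqn:square} in $\Tor_B$ with $p$ projective to a cartesian square.
\end{theorem}

\begin{proof}
Let $Q$ be a cartesian square~\eqref{eqn:square} in $\Tor_B$, with $i$ a closed immersion and $p$ projective. For $\frak S\in(\Tor_B)_{/\frak X}$, let $C(\frak S)$ be the total fiber of the square of spectra $E(\frak S\times_\frak XQ)$. Then $E(Q)$ is cartesian if and only if $C(\frak X)=0$. By (c), $C(\frak X)$ is a retract of $C(\frak X_s)$. To show that $E(Q)$ is cartesian, it is therefore enough to find one section $s$ such that $C(\frak X_s)=0$.

\smallskip
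\emph{Step 1: $E(Q)$ is cartesian if $\frak Y$ and $\frak Z$ form a closed cover of $\frak X$.}
If all points of $\frak S$ lie over $\frak Y$, or all lie over $\frak Z$, then two parallel sides of $\frak S\times_\frak XQ$ are surjective closed immersions, and $C(\frak S)=0$ by (b).

Write $\frak Y$ and $\frak Z$ as the zero loci of sections $a$ and $b$ of vector bundles $V$ and $V'$, and let $s=(a,b)$. The substacks $\P(V)$ and $\P(V')$ of $\P(V\oplus V')$ are disjoint, so $\frak X_s$ is covered by the open substacks
\[
\frak X_s\minus\P(V)\quad\text{and}\quad\frak X_s\minus\P(V').
\]
Let $(x,\ell)$ be a point of $\frak X_s$ with $x\notin\frak Y$. Then $a(x)\neq 0$, and $b(x)=0$ since $x\in\frak Z$. So $\ell$ is spanned by $(a(x),0)$ and belongs to $\P(V)$. Thus all points of the first open substack lie over $\frak Y$, and by symmetry all points of the second lie over $\frak Z$. Hence $C$ vanishes on both and on their intersection, and $C(\frak X_s)=0$ by (a).

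\smallskip
\emph{Step 2: $E(Q)$ is cartesian if $Q$ is an abstract blowup square and $p$ has a section $\sigma$.}
The section $\sigma$ is a closed immersion, and $\sigma(\frak X)$ and $\frak W$ form a closed cover of $\frak Y$ with intersection $\sigma(\frak Z)$. By Step 1, the second map in
\[
\fib\bigl(E(\frak X)\to E(\frak Z)\bigr)\xrightarrow{p^*}\fib\bigl(E(\frak Y)\to E(\frak W)\bigr)\xrightarrow{\sigma^*}\fib\bigl(E(\frak X)\to E(\frak Z)\bigr)
\]
is an equivalence. The composite is the identity, so the first map is an equivalence too.

\smallskip
\emph{Step 3: $E(Q)$ is cartesian if $Q$ is an abstract blowup square.}
Since $\frak X$ has the resolution property, $\frak Y$ is a closed substack of $\P(V)$ for some vector bundle $V$. Let $j\colon\frak U\to\frak X$ be the complement of $\frak Z$. Over $\frak U$, the inverse of $p$ is a section of $\P(V)$, that is, a line subbundle $L\subset j^*V$. The kernel of $V\to j_*(j^*V/L)$ is a quasi-coherent submodule of $V$ that restricts to $L$. It is a quotient of a sum of line bundles, and finitely many of these already surject onto $L$ over $\frak U$. We obtain a vector bundle $V'$ over $\frak X$ and a map $s\colon V'\to V$ whose image over $\frak U$ is $L$.

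Regard $s$ as a section of $\Hom(V',V)$. By means of the Segre embedding
\[
\P(V'^\vee)\times_\frak X\P(V)\hookrightarrow\P(\Hom(V',V)),
\]
define closed substacks of $\frak X_s$ by
\[
\frak X_1=\frak X_s\cap\bigl(\P(V'^\vee)\times_\frak X\frak Y\bigr)\quad\text{and}\quad\frak X_2=\frak X_s\times_\frak X\frak Z.
\]
They form a closed cover. Indeed, if $x\in\frak U$, then $s(x)$ has rank one and image $L_x$, so the line it spans lies in $\frak X_1$. The map $\frak X_1\to\frak X$ factors through $\frak Y$, so $C(\frak X_1)=0$ by Step 2. The stacks $\frak X_2$ and $\frak X_1\cap\frak X_2$ map to $\frak Z$, so $C$ vanishes on them as well. By Step 1, applied at each of the four corners of $Q$, the presheaf $C$ has the Mayer--Vietoris property for closed covers. Hence $C(\frak X_s)=0$.
\end{proof}

\begin{corollary}\label{cor:blowup}
The presheaf $\LK$ takes abstract blowup squares in $\Tor_B$ with $p$ projective to cartesian squares.
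\end{corollary}

\begin{proof}
Conditions (a) and (b) hold by Proposition~\ref{prop:toral}, and (c) is Corollary~\ref{cor:retract}.
\end{proof}

\section{Homotopy $K$-theory of quotient stacks}
\label{sec:KH}

\begin{definition}
The presheaf of $E_\infty$-ring spectra $\KH$ on $\Stk_B$ is the right Kan extension of $\LK|\Tor_B$:
\[
\KH(\frak X)=\lim_{\frak S\in((\Tor_B)_{/\frak X})^\op}\LK(\frak S).
\]
\end{definition}

There are $E_\infty$-maps $K\to\LK\to\KH$, and the second one is an equivalence on toral stacks.

\begin{lemma}\label{lem:limit}
For every toral morphism $\frak Y\to\frak X$, there is an equivalence
\[
\KH(\frak Y)\simeq\lim_{\frak S\in((\Tor_B)_{/\frak X})^\op}\LK(\frak S\times_\frak X\frak Y),
\]
natural in the $\frak X$-stack $\frak Y$.
\end{lemma}

\begin{proof}
The stacks $\frak S\times_\frak X\frak Y$ are toral, and the map is given by restriction to them. The functor $\frak S\mapsto\frak S\times_\frak X\frak Y$ is right adjoint to the forgetful functor $(\Tor_B)_{/\frak Y}\to(\Tor_B)_{/\frak X}$, and right adjoints are cofinal.
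\end{proof}

\begin{proposition}\label{prop:comparison}
Let $\frak X$ be a stack with affine stabilizers and the resolution property. If $\LK$ is homotopy invariant on smooth quasi-projective $\frak X$-stacks, then $\LK(\frak X)\to\KH(\frak X)$ is an equivalence.
\end{proposition}

\begin{proof}
By the theorem of Totaro and Gross \cite[Theorem 1.1]{Gross}, we have $\frak X\simeq[U/\GL_n]$ for some quasi-affine scheme $U$. Let $V$ be the associated vector bundle of rank $n$ and let $\frak F=[U/\G_m^n]$. This is a toral stack. It classifies decompositions $V=L_1\oplus\dotsb\oplus L_n$ into lines, so it is open in $\P(V)\times_\frak X\dotsb\times_\frak X\P(V)$. In particular, $\frak F\to\frak X$ is smooth and quasi-projective, and all terms of its \v Cech nerve $\frak F_\bullet$ are toral. We factor this morphism as
\[
\frak F\to\Fl\to\frak X,
\]
where $\Fl$ is the bundle of complete flags $V_1\subset\dotsb\subset V_n=V$. The first map is a torsor under the vector bundle $\bigoplus_i\Hom(V_i/V_{i-1},V_{i-1})$. The second is an iterated projective bundle, so it is flat and satisfies the assumptions of Lemma~\ref{lem:transfer}.

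For an $\frak X$-stack $\frak S$, let
\[
D(\frak S)=\fib\Bigl(\LK(\frak S)\to\lim_{\Delta}\LK(\frak S\times_\frak X\frak F_\bullet)\Bigr),
\]
and consider the maps
\[
D(\frak S)\to D(\frak S\times_\frak X\Fl)\to D(\frak S\times_\frak X\frak F).
\]
The first map has a retraction by Lemma~\ref{lem:transfer}. The last term is zero, because the augmented \v Cech nerve splits after base change to $\frak F$. The second map is an equivalence if $\frak S$ is toral, by Proposition~\ref{prop:toral}(2), and if $\frak S=\frak X$, by assumption. In both cases $D(\frak S)=0$. Taking the limit over all toral $\frak S$ and using Lemma~\ref{lem:limit}, we find that $\KH(\frak X)\simeq\lim_\Delta\KH(\frak F_\bullet)$. Thus both horizontal maps in the square
\[
\begin{tikzcd}
\LK(\frak X) \ar[r] \ar[d] & \lim_\Delta\LK(\frak F_\bullet) \ar[d] \\
\KH(\frak X) \ar[r] & \lim_\Delta\KH(\frak F_\bullet)
\end{tikzcd}
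\]
are equivalences. So is the right vertical map, since each $\frak F_k$ is toral.
\end{proof}

For property (4) we need the same geometric fact as in \cite{Hoyois20}, namely \cite[Remark 3.13]{Hoyois17}. We include a proof for completeness.

\begin{lemma}\label{lem:split}
Let $G$ be as in Theorem~\ref{thm:main}\textnormal{(4)} and let $\frak Y=[Y/G]$ be N-quasi-projective over $\B G$. Then every vector bundle torsor over $\frak Y$ has a section on a Nisnevich cover.
\end{lemma}

\begin{proof}
Working Nisnevich-locally on $B$, we may assume that $B$ is affine, that $\frak Y\to\B G$ is quasi-projective, and that $G$ has a diagonalizable normal subgroup $H$ with finite quotient. Then $f\colon[Y/H]\to\frak Y$ is finite locally free. Cover $Y$ by finitely many $H$-invariant affine opens, defined by $H$-homogeneous forms, and let $W$ be their disjoint union. The Weil restriction $[R/G]\to\frak Y$ of $[W/H]$ along $f$ is affine and \'etale. It has a section over each residual gerbe of $\frak Y$, because the preimage of this gerbe under $f$ has discrete underlying space. It is therefore a Nisnevich cover \cite[\S2.3]{HK}. The counit $R\to W$ is a morphism between affine $Y$-schemes, so it is affine, and $R$ is an affine scheme. Since $G$ is linearly reductive, every vector bundle torsor over $[R/G]$ has a section.
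\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $\KH(\emptyset)=0$. Let $Q$ be a Nisnevich square over $\frak X$, or an abstract blowup square with $p$ projective. By Lemma~\ref{lem:limit}, $\KH(Q)$ is the limit of the squares $\LK(\frak S\times_\frak XQ)$ with $\frak S$ toral. These are cartesian by Proposition~\ref{prop:toral}(1) and Corollary~\ref{cor:blowup}, so $\KH(Q)$ is cartesian. If $p$ is only N-projective, consider the total fiber of $\KH(Q\times_BB')$ as a presheaf in the quasi-compact separated \'etale $B$-scheme $B'$. By what we just proved, it is a Nisnevich sheaf that vanishes on a covering sieve, so it is zero. Thus $\KH$ is a cdh sheaf.

(1) A smooth quasi-projective stack over the regular stack $\frak X$ is regular and noetherian, with affine stabilizers and the resolution property. Its perfect complexes thus form the bounded derived category of coherent sheaves. Hence $K\simeq K^B$ on such stacks, as noetherian abelian categories have no negative $K$-groups \cite[Theorem 7]{Schlichting}. Moreover, $K$ is homotopy invariant on them by Thomason's theorem for coherent sheaves \cite[Theorems 4.1 and 5.7]{Thomason}. It follows that $K\simeq\LK$ on these stacks, and Proposition~\ref{prop:comparison} gives $K(\frak X)\simeq\KH(\frak X)$.

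(2) This follows from Lemma~\ref{lem:limit} and Proposition~\ref{prop:toral}(2).

(3) We may assume that $V$ has constant rank $r$. By the projective bundle formula \cite[Theorem B]{Khan20}, $K^B(\frak S\times_\frak X\P(V))$ is a free $K^B(\frak S)$-module on the classes of $\scr O,\scr O(-1),\dotsc,\scr O(1-r)$, for every $\frak X$-stack $\frak S$. The same then holds for $\LK$, and for $\KH$ by Lemma~\ref{lem:limit}. The complement of the zero section $\frak X\subset V$ in $\P(V\oplus\A^1)$ is a line bundle over $\P(V)$. By Zariski descent and (2), we therefore have
\[
\KH(V\on\frak X)\simeq\fib\bigl(\KH(\P(V\oplus\A^1))\to\KH(\P(V))\bigr).
\]
This restriction map is an equivalence on the summand generated by $\scr O,\dotsc,\scr O(1-r)$. As in \cite[\S4]{Hoyois20}, the coefficient of $\scr O(-r)$ then gives a $\KH(\frak X)$-linear equivalence from its fiber to $\KH(\frak X)$.

(4) On $\Tame_B$, the presheaf $K^B$ is a Nisnevich sheaf \cite[\S\S3--4]{HK}, and hence so is $\LK$. Being $\A^1$-invariant, $\LK$ inverts every vector bundle torsor that has a section. By Lemma~\ref{lem:split} and descent, $\LK$ is homotopy invariant on smooth quasi-projective $\frak X$-stacks, and Proposition~\ref{prop:comparison} gives $\LK(\frak X)\simeq\KH(\frak X)$.
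\end{proof}

\end{document}
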